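\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tone}{\mathscr{T}_1}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\var}{\text{-var}}
\newcommand{\tri}{|\!|\!|}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of TCIs for Gaussian functionals]{A short proof of transportation-cost inequalities for non-linear Gaussian functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

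\begin{document}

\begin{abstract}
Gasteratos and Jacquier obtained Transportation-Cost Inequalities (TCIs) for Gaussian rough paths, rough differential equations, rough volatility and the two-dimensional Parabolic Anderson Model by estimating the distance from each functional to its Cameron--Martin translates. We give a short proof that needs no such distance estimates. It reduces each inequality to the tail of one real random variable, and it yields a quadratic deviation function, which is stronger than the original ones. One of their statements, on the logarithm of the solution of the Parabolic Anderson Model, is false. We disprove it and give a corrected version.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Transportation-Cost Inequality (TCI) bounds the cost of moving a probability measure $\mu$ to any other measure $\nu$ in terms of relative entropy:
\begin{equation}\label{eq:TCI}
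\alpha\big(W_c(\mu,\nu)\big)\leq H(\nu\,|\,\mu).
\end{equation}
The subject goes back to Marton~\cite{Mar} and Talagrand~\cite{Tal}. When the cost $c$ is a metric and the deviation function $\alpha$ is quadratic, \eqref{eq:TCI} is equivalent to Gaussian integrability of the distance to a point. This is a theorem of Djellout, Guillin and Wu~\cite{DGW}, refined by Bolley and Villani~\cite{BV} and by Gozlan~\cite{Goz}.

Rough paths, solutions of Rough Differential Equations (RDEs) and models in the sense of Hairer~\cite{Hai} typically have heavier tails. Building on work of Riedel~\cite{Rie}, Gasteratos and Jacquier~\cite{GJ} proved~\eqref{eq:TCI} for such objects. Their cost is a root $d^{1/k}$ of the natural metric, and $\alpha(t)=C(t^2\wedge t^b)$ for an exponent $b$ that depends on the example. They transfer the Gaussian inequality through a contraction principle, which requires a bound on $d(\Psi(\omega+h),\Psi(\omega))$ for each functional $\Psi$ and all Cameron--Martin shifts $h$. These bounds make up most of the proof. For RDEs they rest on~\cite{Rie} and on the integrability theorem of Cass, Litterer and Lyons~\cite{CLL}. For rough volatility they occupy the appendix of~\cite{GJ}. Bailleul, Hoshino and Takano~\cite{BHT} have carried the same strategy to general BPHZ models, including non-Gaussian ones. Friz, Kremp, Laschos, Liero and Robinson~\cite{FKLLR} treat Gaussian rough paths with a cost of Cameron--Martin type.

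Our approach starts from the fact that $d^{1/k}$ is again a metric. It is therefore enough to show that $\|\Psi\|^{1/k}$ has a Gaussian tail, and two values of $\Psi$ never have to be compared. The tail bounds are short:
\begin{itemize}
\item the norm of a rough path or a model is a supremum of Gaussian polynomials, so its almost sure finiteness already gives the bound;
\item for an RDE, we cut time into intervals on which the solution has variation of order one;
\item the log-price is a time-changed Brownian motion;
\item the modelled distribution is controlled by Taylor's formula.
\end{itemize}

The outcome is as follows. (a) Theorems~\ref{thm:RDE}, \ref{thm:RV}, \ref{thm:MD} and~\ref{thm:PAM} below contain, respectively, Theorems 3.3, 4.14, 4.23 and 5.1(1) of~\cite{GJ}, with $t^2\wedge t^b$ improved to $t^2$. Two items of Theorem 4.14 are printed without their multiplicative constant, which we restore; Remark~\ref{rem:const} shows that it is necessary. (b) For the log-price, only the growth of the volatility function matters. (c) The one remaining TCI in these theorems, \cite[Theorem 5.1(2)]{GJ}, is false. Proposition~\ref{prop:PAM} disproves and corrects it, and is not used elsewhere.

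The ingredients have a history. The criterion of~\cite{DGW,BV,Goz} is already used in~\cite{GJ} for the two logarithmic statements, and in~\cite{BHT} for invariant measures. The tail bound for suprema of Gaussian polynomials is due to Borell~\cite{Bor78}, and Hairer and Weber~\cite{HW} used the related theory of Banach-valued chaos for models. Our RDE estimate is a condensed form of the argument of~\cite{CLL} and of Friz and Riedel~\cite{FR}. We prove all three here. What this note adds is that they replace the contraction principle and all the difference estimates. We quote only standard Gaussian inequalities, basic rough path theory and stochastic calculus, and the existence of the objects under study.

Section~\ref{sec:TCI} contains the two general lemmas. Sections~\ref{sec:RDE}, \ref{sec:RV} and~\ref{sec:PAM} apply them to RDEs, to rough volatility and to the Parabolic Anderson Model (PAM).

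\section{Transportation-cost inequalities}\label{sec:TCI}

Constants $C,c_0>0$ may change from line to line. A random variable $Z\geq0$ is \emph{sub-Gaussian} if $\ex e^{aZ^2}<\infty$ for some $a>0$. Equivalently, $\pr[Z>\theta]\leq Ce^{-c_0\theta^2}$ for all large $\theta$. The property is preserved by finite sums and by powers less than one.

\begin{dfn}
For probability measures $\mu,\nu$ and a measurable cost $c$, let $W_c(\mu,\nu)$ be the infimum of $\int c\,d\pi$ over all couplings $\pi$ of $\mu$ and $\nu$. Let $H(\nu\,|\,\mu)=\int\rho\log\rho\,d\mu$ if $\nu=\rho\mu$, and $H(\nu\,|\,\mu)=\infty$ if $\nu\not\ll\mu$. We write $\mu\in\Tone(c)$ if there is $C>0$ such that
\[
W_c(\mu,\nu)^2\leq C\,H(\nu\,|\,\mu)\qquad\text{for all }\nu .
\]
\end{dfn}

If $\mu\in\Tone(c)$, then~\eqref{eq:TCI} holds with $\alpha(t)=C^{-1}(t^2\wedge t^b)$ for every $b>0$. This covers all the deviation functions in the theorems of~\cite{GJ} listed above.

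\subsection{From tails to transport}

The following lemma is the criterion of~\cite{DGW,BV}, proved by the weighted total variation method of~\cite{BV}.

\begin{lem}\label{lem:transport}
Let $\Psi$ be a random element of a metric space $(\mathcal X,d)$ with law $\mu$, and let $k\geq1$. Suppose that $d(x,y)\leq\|x\|+\|y\|$ for a measurable function $\|\cdot\|:\mathcal X\to[0,\infty)$. If $\|\Psi\|^{1/k}$ is sub-Gaussian, then $\mu\in\Tone(d^{1/k})$.
\end{lem}

\begin{proof}
Put $c=d^{1/k}$ and $\phi=\|\cdot\|^{1/k}$, so that $c(x,y)\leq\phi(x)+\phi(y)$. Choose $a>0$ with $L:=\log\int e^{a\phi^2}d\mu<\infty$. Let $\nu=\rho\mu$ have entropy $\eta<\infty$. Leave the mass $(\rho\wedge1)\mu$ in place, and couple $(1-\rho)^+\mu$ with $(\rho-1)^+\mu$ by their normalised product. This coupling and the Cauchy--Schwarz inequality give
\[
W_c(\mu,\nu)^2\leq\Big(\int\phi\,|\rho-1|\,d\mu\Big)^2\leq\int\frac{(\rho-1)^2}{\rho+1}\,d\mu\,\int\phi^2\,d(\mu+\nu).
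\]
The first factor is at most $\int(\rho+1)\,d\mu=2$. It is also at most
\[
2\int(\sqrt\rho-1)^2\,d\mu=4\int\rho\,(1-\rho^{-1/2})\,d\mu\leq2\eta,
\]
because $(\sqrt\rho+1)^2\leq2(\rho+1)$ and $1-1/x\leq\log x$. The second factor is at most $(\eta+2L)/a$, by the entropy inequality $\int g\,d\nu\leq H(\nu\,|\,\mu)+\log\int e^g\,d\mu$ applied with $g=a\phi^2$ to $\nu$ and to $\mu$. Hence
\[
W_c(\mu,\nu)^2\leq\frac2a(1\wedge\eta)(\eta+2L)\leq\frac{2(1+2L)}{a}\,\eta .\qedhere
\]
\end{proof}

\begin{rem}
The proof works for any $\sigma$-algebra on $\mathcal X$ for which $\|\cdot\|$ and $d$ are (jointly) measurable. Completeness and separability play no role. Each metric below is built from countably many real coordinates, and one may take the $\sigma$-algebra they generate. On separable subsets it is the Borel $\sigma$-algebra.
\end{rem}

\subsection{Gaussian tail bounds}

Let $(\Omega,\h,\pr)$ be an abstract Wiener space, and let $\Pc_k$ be the sum of the Wiener chaoses of order at most $k$. It is the closure, for convergence in probability, of the polynomials of degree at most $k$ in the noise~\cite[Chapter 6]{Jan}. We use two classical inequalities.

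\begin{itemize}
\item[(G1)] \emph{Hypercontractivity}~\cite[Chapter 5]{Jan}. For $t\in[0,1]$, the Mehler operator $U_t$ preserves positivity and multiplies the $j$-th chaos by $t^j$. If $p\geq2$ and $t^2\leq1/(p-1)$, then $\|U_tF\|_{L^p}\leq\|F\|_{L^2}$.
\item[(G2)] \emph{Borell's inequality}~\cite{Bor75}. Let $F$ be measurable, $\pr[A]\geq\frac12$ and $\theta\geq0$. If $F(\omega+h)\leq R$ for all $\omega\in A$ and $\|h\|_\h\leq\theta$, then $\pr[F>R]\leq e^{-\theta^2/2}$.
\end{itemize}

\begin{lem}[Borell~\cite{Bor78}]\label{lem:chaos}
Let $k\geq1$ and $P_1,P_2,\ldots\in\Pc_k$. If $S=\sup_i|P_i|$ is almost surely finite, then $S^{1/k}$ is sub-Gaussian.
\end{lem}

\begin{proof}
Fix $p\geq2$ and put $S_n=\max_{i\leq n}|P_i|$. The map $t\mapsto U_tP_i$ is a polynomial of degree at most $k$, equal to $P_i$ at $t=1$. Lagrange interpolation at the points $t_j=j/(k\sqrt p)$, $0\leq j\leq k$, gives
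\[
P_i=\sum_{j=0}^k\ell_j\,U_{t_j}P_i,\qquad|\ell_j|=\prod_{m\neq j}\frac{1-t_m}{|t_j-t_m|}\leq(k\sqrt p)^k .
\]
By positivity, $S_n\leq(k\sqrt p)^k\sum_jU_{t_j}S_n$. Thus (G1) yields
\begin{equation}\label{eq:hyper}
\|S_n\|_{L^p}\leq(k+1)k^kp^{k/2}\,\|S_n\|_{L^2}.
\end{equation}
In particular $\|S_n\|_{L^4}\leq B\|S_n\|_{L^2}$, with $B$ depending only on $k$. Choose $R$ with $\pr[S>R]\leq1/(4B^4)$. Then
\[
\ex S_n^2\leq R^2+\|S_n\|_{L^4}^2\,\pr[S>R]^{1/2}\leq R^2+\tfrac12\ex S_n^2 ,
\]
so $\ex S_n^2\leq2R^2$. Letting $n\to\infty$ in~\eqref{eq:hyper} gives $\|S\|_{L^p}\leq Cp^{k/2}$. By Markov's inequality, $\pr[S>eCp^{k/2}]\leq e^{-p}$ for all $p\geq2$, which is the claim.
\end{proof}

\begin{rem}\label{rem:sup}
A norm on a finite-dimensional space is a supremum of countably many linear forms. The lemma therefore applies to any almost surely finite supremum of norms of vectors with entries in $\Pc_k$, provided the vectors depend continuously on a parameter in a separable set. Variation, H\"older and model norms are of this type, or are sums of two such suprema. For $k=1$ this is Fernique's theorem.
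\end{rem}

\section{TCIs for Gaussian rough paths and RDEs}\label{sec:RDE}

Fix $T>0$ and $p\in[1,3)$. For a function $A_{s,t}$ of two times, let
\[
\|A\|_{r\var;[s,t]}=\Big(\sup\sum_i|A_{t_i,t_{i+1}}|^r\Big)^{1/r},
\]
where the supremum is over dissections of $[s,t]$. We omit the interval when it is $[0,T]$, and identify a path $x$ with its increments $x_{s,t}=x_t-x_s$. As in~\cite{GJ}, the distance between paths is $g_{p\var}(x,y)=\|x-y\|_{p\var}$. The distance between rough paths $\mathbf x=(x,\mathbf x^{(2)})$ and $\mathbf y$ is
\[
\mathbf g_{p\var}(\mathbf x,\mathbf y)=\big\|\,|x-y|+|\mathbf x^{(2)}-\mathbf y^{(2)}|\,\big\|_{p\var}.
\]

A piecewise linear path $x$ has the lift $\mathbf x^{(2)}_{s,t}=\int_s^tx_{s,r}\otimes dx_r$. A continuous centred Gaussian process $X$ has a \emph{natural lift} $\mathbf X$ if the lifts of its piecewise linear interpolations $X^n$, along dissections with mesh tending to zero, converge in probability to $\mathbf X$ in the $p$-variation rough path topology~\cite[Chapter 15]{FV}.

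\begin{thm}\label{thm:RDE}
Let $X$ be a continuous centred Gaussian process in $\R^d$ with a natural lift to a geometric $p$-rough path $\mathbf X$.
\begin{enumerate}
\item The law of $\mathbf X$ belongs to $\Tone(\mathbf g_{p\var}^{1/2})$.
\item Suppose that $\h\hookrightarrow\Cc^{q\var}$ for some $q\geq1$ with $\frac1p+\frac1q>1$. Let $V$ be a collection of $\mathrm{Lip}^\gamma$ vector fields on $\R^m$ with $\gamma>p$. Then the law of the solution of $dY=V(Y)\,d\mathbf X$, $Y_0\in\R^m$, belongs to $\Tone(g_{p\var}^{1/q})$.
\end{enumerate}
\end{thm}

For piecewise linear $x$, set
\[
w_x(s,t)=\|x\|_{p\var;[s,t]}^p+\|\mathbf x^{(2)}\|_{p/2\var;[s,t]}^{p/2},
\]
dropping the second term if $p<2$. This is a control: it is continuous, superadditive and zero on the diagonal. We use the following facts from~\cite[Chapters 5, 6 and 10]{FV}.
\begin{itemize}
\item[(R1)] Piecewise linear interpolation increases an $r$-variation norm, $r\geq1$, by a factor of at most $3$.
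\item[(R2)] (Young) If $\frac1p+\frac1q>1$, then $\int_s^tx_{s,r}\otimes dh_r$ and $\int_s^th_{s,r}\otimes dx_r$ are bounded by $C\|x\|_{p\var;[s,t]}\|h\|_{q\var;[s,t]}$.
\item[(R3)] (Davie) If $dy=V(y)\,dx$, then $\|y\|_{p\var;[s,t]}\leq C\big(w_x(s,t)^{1/p}\vee w_x(s,t)\big)$.
\item[(R4)] (Lyons) The solution is a continuous function, in the uniform norm, of the driving rough path.
\end{itemize}

\begin{lem}\label{lem:cut}
Let $1\leq q\leq p$ and $\frac1p+\frac1q>1$. If $x,h$ are piecewise linear and $dy=V(y)\,d(x+h)$, then
\[
\|y\|_{p\var}\leq C\big(1+w_x(0,T)+\|h\|_{q\var}^q\big),
\]
with $C$ independent of $x$ and $h$.
\end{lem}

\begin{proof}
Expand the iterated integral of $x+h$ and apply (R2) to the three terms containing $h$, noting that $\|h\|_{p\var}\leq\|h\|_{q\var}$. The $p$-th power of the increment of $x+h$ over $[s,t]$, and the $\frac p2$-th power of its iterated integral if $p\geq2$, are then at most $C(w_x(s,t)+\|h\|^p_{q\var;[s,t]})$. This bound is superadditive because $p\geq q$. Hence
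\begin{equation}\label{eq:w}
w_{x+h}(s,t)\leq C\big(w_x(s,t)+\|h\|^p_{q\var;[s,t]}\big).
\end{equation}
Now $\sigma(s,t)=w_x(s,t)+\|h\|^q_{q\var;[s,t]}$ is a control. Cut $[0,T]$ into successive intervals on which $\sigma=1$, and a last one on which $\sigma\leq1$. By superadditivity there are at most $1+\sigma(0,T)$ intervals. On each of them $w_{x+h}\leq C$ by~\eqref{eq:w}, so the $p$-variation norm of $y$ is at most $C$ by (R3). The $p$-variation norm on $[0,T]$ is at most the sum of the norms on the intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RDE}]
(1) The entries of $\mathbf X_{s,t}$ are limits in probability of polynomials of degree at most two, so they lie in $\Pc_2$. By Lemma~\ref{lem:chaos} and Remark~\ref{rem:sup}, $\mathbf g_{p\var}(\mathbf X,0)^{1/2}$ is sub-Gaussian. Apply Lemma~\ref{lem:transport}.

(2) By Lemma~\ref{lem:transport}, it suffices to show that $\|Y\|_{p\var}^{1/q}$ is sub-Gaussian. Let $Y^n$ be the solution driven by $X^n$. By (R4), $Y^n\to Y$ uniformly in probability. Since $p$-variation is lower semicontinuous for the uniform norm, upper tail bounds for $\|Y^n\|_{p\var}$ that are uniform in $n$ pass to $Y$.

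If $q>p$, then $p<2$, and (R1) and (R3) give $\|Y^n\|_{p\var}^{1/q}\leq C(1+\|X\|_{p\var})$. The right-hand side is sub-Gaussian by Lemma~\ref{lem:chaos}.

Let $q\leq p$. The sequence $w_{X^n}(0,T)$ is tight, so there is $R$ such that $A_n=\{w_{X^n}(0,T)\leq R\}$ has probability at least $\frac12$ for all $n$. Shifting $\omega$ by $h\in\h$ replaces $X^n$ by $X^n+h^n$, where the interpolation $h^n$ satisfies $\|h^n\|_{q\var}\leq C\|h\|_\h$ by (R1). Lemma~\ref{lem:cut} and (G2), applied with $A_n$, give
\[
\pr\big[\|Y^n\|_{p\var}>C(1+R+\theta^q)\big]\leq e^{-\theta^2/2}\qquad\text{for all $n$ and all }\theta\geq0.\qedhere
\]
\end{proof}

\section{TCIs for regularity structures: rough volatility}\label{sec:RV}

\subsection{The It\^o model}

We recall the construction of Bayer, Friz, Gassiat, Martin and Stemper~\cite{BFGMS}. Let $W$ be a Brownian motion and let $\xi=\dot W$, whose Cameron--Martin space is $\h=L^2[0,T]$. Fix $H\in(0,\frac12]$ and $\kappa\in(0,H)$, and set
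\[
\Wh_t=\sqrt{2H}\int_0^t(t-r)^{H-\frac12}\,dW_r,\qquad M=\max\big\{m\in\mathbb N:m(H-\kappa)\leq\tfrac12+\kappa\big\}.
\]
Write $I$ for the symbol $I(\Xi)$. The structure is spanned by $I^m$ and $\Xi I^m$, $0\leq m\leq M$, of degrees $m(H-\kappa)$ and $m(H-\kappa)-\frac12-\kappa$. In the It\^o model, $\Gamma_{t,s}$ substitutes $I+\Wh_t-\Wh_s$ for $I$, and
\begin{equation}\label{eq:Ito}
\Pi_sI^m=(\Wh_\cdot-\Wh_s)^m,\qquad\Pi_s\Xi I^m=\frac{d}{dt}\sum_{j=0}^m\binom mj(-\Wh_s)^{m-j}\int_s^t\Wh_r^{\,j}\,dW_r ,
\end{equation}
where the derivative is distributional. The size of a model is
\begin{equation}\label{eq:size}
\tri\Pi,\Gamma\tri=\sup_{\tau,s,\lambda,\varphi}\frac{|\langle\Pi_s\tau,\varphi_s^\lambda\rangle|}{\lambda^{|\tau|}}+\sup_{\tau,\;\beta<|\tau|,\;s\neq t}\frac{|\Gamma_{t,s}\tau|_\beta}{|t-s|^{|\tau|-\beta}} .
\end{equation}
Here $\tau$ is a symbol of degree $|\tau|$, $s,t\in[0,T]$, $\lambda\in(0,1]$, and $|\cdot|_\beta$ is the size of the component of degree $\beta$. The test function $\varphi$ is supported in $(-1,1)$ with $\|\varphi\|_{\Cc^1}\leq1$, and $\varphi_s^\lambda=\lambda^{-1}\varphi((\cdot-s)/\lambda)$. That the It\^o model is a model~\cite{BFGMS} means in particular that~\eqref{eq:size} is almost surely finite.

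The distance $d_{\mathcal M}$ between two models is obtained by inserting their difference in~\eqref{eq:size}. It dominates the other model distance used in~\cite{GJ}, which keeps only the first term. We also set $c_\h(\Pi^1,\Pi^2)=\|\Pi^1_0\Xi-\Pi^2_0\Xi\|_\h\in[0,\infty]$.

\subsection{TCIs for the model and the log-price}

For a measurable volatility function $f$, the driftless log-price is $X_t=\int_0^tf(\Wh_r,r)\,dW_r$, $t\in[0,T]$.

\begin{thm}\label{thm:RV}
Let $\mu$ be the law of the It\^o model and let $\gamma\in(0,\frac12)$.
\begin{enumerate}
\item $W_{c_\h^2}(\mu,\nu)\leq2H(\nu\,|\,\mu)$ for all $\nu$.
\item $\mu\in\Tone\big(d_{\mathcal M}^{1/(M+1)}\big)$.
\item If $|f(x,t)|\leq A(1+|x|)^r$ on $\R\times[0,T]$ for some $A>0$ and $r\geq0$, then the law of $X$ belongs to $\Tone(c)$ with $c(x,y)=\|x-y\|_{\Cc^\gamma}^{1/(r+1)}$.
\item If $|f(x,t)|\leq Ae^{A|x|}$ on $\R\times[0,T]$ for some $A>0$, then the law of the path $(\log|X|)^+$ belongs to $\Tone(c)$ with $c(x,y)=\|x-y\|_\infty$.
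\end{enumerate}
\end{thm}

\begin{proof}
(1) As in~\cite{GJ}, this restates the Gaussian inequality of Feyel and \"Ust\"unel~\cite{FU}: every $\mathbb Q\ll\pr$ can be coupled with $\pr$ so that $\ex\|\xi-\xi'\|_\h^2\leq2H(\mathbb Q\,|\,\pr)$. Given $\nu=\rho\mu$, take $\mathbb Q=\rho(\Pi,\Gamma)\,\pr$, which has the same entropy as $\nu$. Lift both components of the coupling to models, and use $\Pi_0\Xi=\xi$.

(2) Approximation by Riemann sums shows that $\int_s^t\Wh^j\,dW\in\Pc_{j+1}$. By~\eqref{eq:Ito}, it follows that $\langle\Pi_s\tau,\varphi_s^\lambda\rangle\in\Pc_{M+1}$. The coefficients of $\Gamma_{t,s}\tau$ lie in $\Pc_M$. All these quantities are continuous in $(s,t,\lambda,\varphi)$. By Lemma~\ref{lem:chaos} and Remark~\ref{rem:sup},
\begin{equation}\label{eq:modeltail}
\tri\Pi,\Gamma\tri^{1/(M+1)}\ \text{ is sub-Gaussian.}
\end{equation}
Apply Lemma~\ref{lem:transport}.

(3) and (4). In both cases $|f(x,t)|\leq G(|x|)$ with $G$ positive and non-decreasing. Write $[\,\cdot\,]_{\gamma,T}$ for the H\"older seminorm on $[0,T]$. By the Dambis--Dubins--Schwarz theorem, $X_t=B_{\langle X\rangle_t}$ for a Brownian motion $B$ on an extension of the probability space. Fix $\theta>0$ and put $L=G(\theta)$. On the event $\{\|\Wh\|_\infty\leq\theta\}$ the clock $\langle X\rangle$ is $L^2$-Lipschitz, so
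\[
[X]_{\gamma,T}\leq L^{2\gamma}[B]_{\gamma,L^2T}.
\]
By Brownian scaling, the right-hand side has the law of $L[W]_{\gamma,T}$. Lemma~\ref{lem:chaos} with $k=1$ now gives
\begin{equation}\label{eq:price}
\pr\big[[X]_{\gamma,T}>\theta G(\theta)\big]\leq\pr\big[\|\Wh\|_\infty>\theta\big]+\pr\big[[W]_{\gamma,T}>\theta\big]\leq Ce^{-c_0\theta^2}.
\end{equation}
Recall that $X_0=0$. With $G(\theta)=A(1+\theta)^r$, \eqref{eq:price} says that $\|X\|_{\Cc^\gamma}^{1/(r+1)}$ is sub-Gaussian. With $G(\theta)=Ae^{A\theta}$, it says that $\|(\log|X|)^+\|_\infty=(\log\|X\|_\infty)^+$ is sub-Gaussian. Apply Lemma~\ref{lem:transport}.
\end{proof}

\begin{rem}
In~\cite{GJ}, item (4) is stated for $f=g(t)e^x$ with $g\in\Cc^1$. Item (3) is intended for functions such as $g(t)P(x)$, with $P$ a polynomial of degree $r$~\cite[Remark 4.15]{GJ}. Both classes are covered above. The formal hypothesis for (3) in~\cite{GJ} includes $f(x,t)-f(y,t)=f_1(x-y,t)f_2(y,t)$ with $|\nabla f_1(x,t)|\leq|x|\vee|x|^r$. Differentiating at $x=y$ shows that such an $f$ does not depend on $x$. In that case $X$ is Gaussian, and Lemmas~\ref{lem:chaos} and~\ref{lem:transport} give (3) as soon as $X$ takes values in $\Cc^\gamma$, even for unbounded $f$.
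\end{rem}

\begin{rem}\label{rem:const}
Items (2) and (3) of~\cite[Theorem 4.14]{GJ} omit the constant in $\alpha$ that the contraction principle there produces. It cannot be dropped. For (3), multiply $f$ by a large number. For (2), take $H=\frac12$ and $T=1$, and let $\nu$ be the law of the model after shifting $\xi$ by $R\mathbf 1_{[0,1]}$, so that $H(\nu\,|\,\mu)=R^2/2$. Fix a test function $\varphi\geq0$ that is positive on $[0,0.9]$. The function $|\langle\Pi_0\Xi I^M,\varphi\rangle|^{1/(M+1)}$ is $1$-Lipschitz for the cost, whence
\[
\liminf_{R\to\infty}R^{-1}W_c(\mu,\nu)\geq\Big(\int_0^1t^M\varphi(t)\,dt\Big)^{1/(M+1)} .
\]
This exceeds $2^{-1/2}$ when $M$ is large, that is, when $\kappa$ is close to $\frac12$.
\end{rem}

\subsection{TCI for the modelled distribution}

The integrand of the log-price lifts to the modelled distribution
\[
F(t)=\sum_{m=0}^M\frac1{m!}\,\partial_1^mf(\Wh_t,t)\,\Xi I^m ,
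\]
whose norm is
\[
\|F\|_{\mathcal D^\gamma}=\sup_{t,\;\beta<\gamma}|F(t)|_\beta+\sup_{s\neq t,\;\beta<\gamma}\frac{|F(t)-\Gamma_{t,s}F(s)|_\beta}{|t-s|^{\gamma-\beta}} .
\]
The flat metric $d^\flat_\gamma$ on triples $(\Pi,\Gamma,F)$ is the sum of $d_{\mathcal M}$ and the two suprema above, taken for the differences of the corresponding expressions. Thus Lemma~\ref{lem:transport} applies to $d^\flat_\gamma$ with the size function $\tri\Pi,\Gamma\tri+\|F\|_{\mathcal D^\gamma}$.

\begin{thm}\label{thm:MD}
Let $0<\gamma<\big((M+1)(H-\kappa)-\frac12-\kappa\big)\wedge(\frac12-\kappa)$. Let $f\in\Cc^{M+1,1}$ satisfy, for some $A,N\geq0$,
\begin{equation}\label{eq:growth}
|\partial_1^mf(x,t)|+|\partial_1^m\partial_2f(x,t)|\leq A(1+|x|)^N,\qquad m\leq M+1,\ x\in\R,\ t\in[0,T].
\end{equation}
Then the law of $(\Pi,\Gamma,F)$ belongs to $\Tone\big((d_\gamma^\flat)^{1/(N+M+1)}\big)$.
\end{thm}

The hypothesis of~\cite[Theorem 4.23]{GJ} bounds the increments of these derivatives between $x$ and $y$ by a polynomial of degree $N$ in $(|y|,|x-y|)$. Setting $y=0$ gives~\eqref{eq:growth}.

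\begin{proof}
Let $Z=1+\|\Wh\|_\infty+[\Wh]_{H-\kappa,T}$, which is sub-Gaussian by Lemma~\ref{lem:chaos}. The coefficients of $F(t)$ are at most $CZ^N$. By the binomial formula, the coefficient of $\Xi I^\ell$ in $F(t)-\Gamma_{t,s}F(s)$ equals
\[
\frac1{\ell!}\bigg(\partial_1^\ell f(\Wh_t,t)-\sum_{j=0}^{M-\ell}\frac1{j!}\,\partial_1^{\ell+j}f(\Wh_s,s)\,(\Wh_t-\Wh_s)^j\bigg).
\]
Replace $\partial_1^\ell f(\Wh_t,t)$ by $\partial_1^\ell f(\Wh_t,s)$, at a cost of $CZ^N|t-s|$. What remains is a Taylor remainder of order $M+1-\ell$. The coefficient is therefore at most
\[
CZ^{N+M+1}\big(|t-s|+|t-s|^{(M+1-\ell)(H-\kappa)}\big).
\]
By the assumption on $\gamma$, both exponents exceed $\gamma-|\Xi I^\ell|=\gamma+\frac12+\kappa-\ell(H-\kappa)$. Hence $\|F\|_{\mathcal D^\gamma}\leq CZ^{N+M+1}$. Combine this with~\eqref{eq:modeltail} and apply Lemma~\ref{lem:transport}.
\end{proof}

\section{TCIs for regularity structures: the 2d PAM}\label{sec:PAM}

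Let $\xi$ be white noise on $\mathbb T^2=\R^2/\mathbb Z^2$, so that $\h=L^2(\mathbb T^2)$. The PAM is the equation $\partial_tu=\Delta u+u\xi$. Its regularity structure is spanned by $\mathbf 1$, $X_i$, $\Xi$, $X_i\Xi$, $I(\Xi)$ and $I(\Xi)\Xi$. The renormalised models of the mollified noise converge in probability to a model $\hat\Pi$~\cite[Section 10.4]{Hai}. The model norm $\|\cdot\|$ is the parabolic analogue of the first term of~\eqref{eq:size}. Since the noise is periodic and constant in time, the base point may be restricted to a compact set, and $\|\hat\Pi\|<\infty$ almost surely.

\begin{thm}\label{thm:PAM}
The law of $\hat\Pi$ belongs to $\Tone(c)$ with $c(\Pi^1,\Pi^2)=\|\Pi^1-\Pi^2\|^{1/2}$.
\end{thm}

\begin{proof}
No symbol contains $\Xi$ more than twice. So each $\langle\hat\Pi_z\tau,\varphi_z^\lambda\rangle$ is a limit in probability of elements of $\Pc_2$, and lies in $\Pc_2$. Apply Lemma~\ref{lem:chaos}, Remark~\ref{rem:sup} and Lemma~\ref{lem:transport}.
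\end{proof}

This completes the proof of the valid statements listed in the introduction. We turn to~\cite[Theorem 5.1(2)]{GJ}. Let $v$ solve the PAM with noise $2\xi$ and $v(0)=1$. The claim is that the law of $(\log|u(t,x)|)^+$ belongs to $\Tone(|\cdot|)$ whenever $\ex|v(t,x)|^{1/2}<\infty$. The argument in~\cite{GJ} bounds the growth rate of $\Delta+h$ linearly in $\|h\|_{L^2}$, but in two dimensions this rate can be quadratic.

\begin{prop}\label{prop:PAM}
Let $t>0$ and $x\in\mathbb T^2$.
\begin{enumerate}
\item For continuous $u_0$, the law of $(\log|u(t,x)|)^+$ belongs to $\Tone(|\cdot|^{1/2})$.
\item For $u_0=1$, this law does not belong to $\Tone(|\cdot|)$. On the other hand, $\ex|v(t,x)|^{1/2}<\infty$ if $t$ is small.
\end{enumerate}
\end{prop}

The proposition is in line with the known tails of the Anderson Hamiltonian~\cite{Lab} and with moment explosion in the plane~\cite{Mat}. Our proof uses the change of unknown of Hairer and Labb\'e~\cite{HL}, applied to the energy as by Debussche and Weber~\cite{DW}.

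\begin{proof}
A subscript $\eps$ denotes convolution with a compactly supported smooth probability density at scale $\eps$, for $\xi$ and for shifts $h$. Let $\bar\xi=\int\xi$, and let $Y$ be the mean-zero solution of $-\Delta Y=\xi_\eps-\bar\xi$. Put
\[
C_\eps=\ex|\nabla Y|^2,\qquad Z=|\nabla Y|^2-C_\eps+\bar\xi,\qquad\mathscr H=\Delta+\xi_\eps-C_\eps .
\]
Then $u$ is the locally uniform limit in probability of $u_\eps(t)=e^{t\mathscr H}u_0$~\cite{Hai,HL}. Any other renormalisation constant with a non-zero limit multiplies $u$ by a factor $e^{at}$, which affects nothing below. By positivity of the semigroup, it suffices to treat $u_0=1$. Then $u\geq0$, and $u(t,\cdot)$ is stationary.

As $\eps\to0$, $Y$ is bounded in probability in $\Cc^{3/4}$ and $Z$ in $\Cc^{-1/4}$~\cite[Lemma 2.1]{DW}. Hence $e^{2Y}Z$ is bounded in probability in $\Cc^{-1/4}$, which embeds in the dual of $W^{1,1}$. So there are a constant $K$ and events $A_\eps$ of probability at least $\frac12$ on which, for all smooth $\chi$,
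\begin{equation}\label{eq:good}
K^{-1}\leq e^{2Y}\leq K,\qquad\Big|\int e^{2Y}Z\chi^2\Big|\leq K\|\chi\|_{L^2}\|\chi\|_{H^1}.
\end{equation}
Shifting $\xi$ by $h$ replaces $\mathscr H$ by $\mathscr H+h_\eps$. For $\psi=e^Y\chi$, integration by parts gives
\begin{equation}\label{eq:form}
\langle\psi,(\mathscr H+h_\eps)\psi\rangle=\int e^{2Y}\big((Z+h_\eps)\chi^2-|\nabla\chi|^2\big).
\end{equation}

\emph{Upper bound.} Ladyzhenskaya's inequality reads $\|\chi\|_{L^4}^2\leq C\|\chi\|_{L^2}\|\chi\|_{H^1}$. On $A_\eps$, the form~\eqref{eq:form} is therefore at most
\[
C(1+\|h\|_{L^2})\|\chi\|_{L^2}\|\chi\|_{H^1}-K^{-1}\|\nabla\chi\|_{L^2}^2\leq C(1+\|h\|_{L^2}^2)\|\psi\|_{L^2}^2 .
\]
Thus $\|u_\eps(t)\|_{L^2}(\omega+h)\leq e^{Ct(1+\|h\|_{L^2}^2)}$ for $\omega\in A_\eps$. By (G2) and passage to the limit,
\[
\pr\big[\|u(t)\|_{L^2}>e^{Ct(1+\theta^2)}\big]\leq e^{-\theta^2/2}\qquad\text{for all }\theta\geq0 .
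\]
If $0<a\leq2$ and $2Cta<1$, stationarity gives $\ex u(t,x)^a\leq\ex\|u(t)\|_{L^2}^a<\infty$. Hence the square root of $(\log u(t,x))^+$ is sub-Gaussian, and Lemma~\ref{lem:transport} proves (1). The same argument for the noise $2\xi$, with $a=\frac12$, proves the assertion about $v$.

\emph{Lower bound.} Fix a non-zero smooth function $0\leq\chi_1\leq1$ supported in $B(0,\frac14)$. For $\lambda\geq1$, take $\chi=\chi_1(\lambda\,\cdot)$, so that $\|\chi\|_{H^1}\leq C\lambda\|\chi\|_{L^2}$. By~\eqref{eq:good} and~\eqref{eq:form}, there is a constant $b>0$ such that $\langle\psi,\mathscr H\psi\rangle\geq-b\lambda^2\|\psi\|_{L^2}^2$ on $A_\eps$. Choose
\[
h=(b+1)\lambda^2\,\mathbf 1_{B(0,1/(2\lambda))},\qquad\|h\|_{L^2}^2\leq(b+1)^2\lambda^2 .
\]
For small $\eps$ we have $h_\eps=(b+1)\lambda^2$ on the support of $\psi$, so~\eqref{eq:form} is at least $\lambda^2\|\psi\|_{L^2}^2$ on $A_\eps$. Use $0\leq\psi\leq\sqrt K$, and then Jensen's inequality for the spectral measure of $\psi$. For $\omega\in A_\eps$ this gives
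\[
K\int u_\eps(t,y)(\omega+h)\,dy\geq\langle\psi,e^{t(\mathscr H+h_\eps)}\psi\rangle\geq e^{t\lambda^2}\|\psi\|_{L^2}^2\geq c_0\lambda^{-2}e^{t\lambda^2}.
\]
The Cameron--Martin formula and the Cauchy--Schwarz inequality show that $\pr[\omega+h\in E]^2\leq e^{\|h\|_{L^2}^2}\pr[E]$ for every event $E$. Letting $\eps\to0$, we conclude that $J=\int u(t,y)\,dy$ satisfies
\[
\pr\big[J\geq c_0\lambda^{-2}e^{t\lambda^2}\big]\geq\tfrac14e^{-(b+1)^2\lambda^2}\qquad\text{for all }\lambda\geq1 .
\]
By stationarity and Jensen's inequality, $\ex u(t,x)^n\geq\ex J^n=\infty$ for every integer $n>(b+1)^2/t$. But $\Tone(|\cdot|)$ would make $(\log u(t,x))^+$ sub-Gaussian~\cite[Theorem 2.3]{DGW}, and then all moments of $u(t,x)$ would be finite. This proves (2).
\end{proof}

\end{document}
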